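\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\def\disk{\delta}
\def\opt{\mathrm{OPT}}
\def\td{\text{TightDisks}}
\def\pc{\text{PairCover}}

\begin{document}
\title{A Short Proof of the Constant-Factor Approximation\\ for Multi-Covering with Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the multi-covering problem with disks, each server in a set $Y$ is to be
given one disk centered at it, so that each client $x$ in a set $X$ lies in at
least $\kappa(x)$ of the disks. A disk of radius $r$ costs $r^\alpha$.
Bhowmick, Varadarajan and Xue proved that, in the plane, the minimum total cost
can be approximated within $4\cdot(27\sqrt2)^\alpha$ in polynomial time. We give
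a short, self-contained proof of this theorem, using an algorithm that makes
two greedy passes over the client--server pairs. The proof yields the smaller
factor $2\cdot 9^\alpha$ and is valid in every metric space.
\end{abstract}

\section{Introduction}
An instance of the \emph{non-uniform minimum-cost multi cover} (MCMC) problem
consists of finite sets $X$ (clients) and $Y$ (servers) in the plane, a coverage
function $\kappa:X\to\{0,1,\dots,|Y|\}$, and a constant $\alpha\ge1$. Write $d$
for the distance. Once each $y\in Y$ has a radius $r_y\ge0$, we say that $y$
\emph{covers} $x$ if $d(x,y)\le r_y$. The radii form a \emph{$\kappa$-cover} if
\[
  |\{y\in Y \mid y\text{ covers }x\}|\ \ge\ \kappa(x)\qquad\text{for all }x\in X.
\]
We seek a $\kappa$-cover of least \emph{cost} $\sum_{y\in Y}r_y^\alpha$, and
denote this least cost by $\opt$. The problem is \emph{uniform} when $\kappa$ is
constant.

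\subsection{Related Work}
The first approximation factors for the problem grew linearly with the largest
value of $\kappa$. They are due to Abu-Affash et al.~\cite{ACKM} for $\alpha=2$,
and to Bar-Yehuda and Rawitz~\cite{BR} for general $\alpha$.

Bhowmick, Varadarajan and Xue~\cite{BVX} removed this dependence and obtained
the factor $4\cdot(27\sqrt2)^\alpha$. Their algorithm raises the coverage
recursively, one level at a time, and its analysis has three parts. First, at
each level a primal-dual algorithm, adapted from Charikar and
Panigrahy~\cite{CP}, approximates an auxiliary \emph{outer cover} problem.
Second, a Helly-type property of $l_\infty$ disks converts the outer cover into
one more level of coverage. Third, an induction peels the optimal solution into
layers, one to pay for each outer cover.

Two later results also give constant factors. Bhowmick, Inamdar and
Varadarajan~\cite{BIV} treat arbitrary metric spaces, with factor
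$2\cdot108^\alpha$ for the uniform problem and a constant factor for the
non-uniform one. They keep the outer cover lower bound, and use a hierarchy of
nets to extract disjoint sets of servers, on each of which a $1$-covering
algorithm is run. Huang et al.~\cite{HFWX} give a polynomial time approximation
scheme in Euclidean spaces of fixed dimension, by dynamic programming followed
by a recursive realization procedure. Both arguments are more involved than the
one in~\cite{BVX}.

\subsection{Our Results}
We prove the main theorem of~\cite{BVX}, for every $\kappa$ and every
$\alpha\ge1$, by means of a different algorithm whose factor is
$2\cdot9^\alpha$. There is no recursion over levels, no outer cover to compute,
no layering of the optimum, and no hierarchy of nets. The only geometric fact
used is the triangle inequality, and no earlier result is invoked.

The idea is to attach a requirement to each client--server \emph{pair} $(x,y)$:
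either $y$ covers $x$, or $x$ is covered by enough servers that are not much
closer to it than $y$. One pass over the pairs (Section~\ref{sec:tight})
produces a single dual solution, which bounds $\opt$ from below. A second pass
(Section~\ref{sec:algo}) repairs each violated requirement by opening at most
two servers. A counting argument (Section~\ref{sec:analysis}) charges the
repairs to the dual solution.

Several ingredients have earlier sources. Asking that a client lie in a
\emph{large} disk is the idea behind the primary disks of~\cite{ACKM} and the
outer covers of~\cite{BVX}. Handling tight disks from largest to smallest, and
enlarging them, follows~\cite{CP}. Setting dual variables greedily in order of
their right-hand sides is classical; see Hoffman, Kolen and
Sakarovitch~\cite{HKS}. Taking two servers at a time, one of them a farthest
available server, appears in~\cite{BIV}, where the choice is made for the
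clients of a net. Our contribution is the formulation by pairs and the counting
argument of Lemma~\ref{lem:count}, which together let one dual solution pay for
all levels of coverage.

\section{Preliminaries}
From here on, $d$ may be any metric on $X\cup Y$. Let $\disk(c,\rho)$ denote the
closed disk with center $c$ and radius $\rho$; its cost is $\rho^\alpha$. The
\emph{candidate} disks are the disks $\disk(y,d(x,y))$ with $x\in X$ and
$y\in Y$.

A \emph{request} is a pair $p=(x,y)\in X\times Y$. Its set of \emph{near
servers} and its \emph{demand} are
\[
  N_p=\{v\in Y \mid d(x,v)<d(x,y)/3\},\qquad f_p=\max\{0,\ \kappa(x)-|N_p|\}.
\]
A disk $\disk(c,\rho)$ \emph{serves} $p$ if
\[
  d(c,x)\le\rho\qquad\text{and}\qquad d(x,y)\le3\rho .
\]
Every request $(x,y)$ is served by some candidate, for instance by
$\disk(y,d(x,y))$.

\section{TightDisks: Computing a lower bound}
\label{sec:tight}
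The first pass gives each candidate a budget equal to its cost, and lets the
requests spend these budgets in order of demand. It records for each request
$p$ a number $\beta_p$, which plays the role of a dual variable, and a disk
$D_p$ that serves $p$. Ties are broken arbitrarily throughout the paper.

\begin{algorithm}[ht]
\caption{$\td(X,Y,\kappa,\alpha)$}
\begin{algorithmic}[1]
\STATE Set the budget of each candidate to its cost.
\FORALL{requests $p$, in non-increasing order of $f_p$}
  \STATE Let $D_p=\disk(c_p,\rho_p)$ have the least budget among the candidates
         serving $p$.
  \STATE Let $\beta_p$ be that budget.
  \STATE Subtract $\beta_p$ from the budget of every candidate serving $p$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Say that a request $q$ \emph{pays for} a request $p$ if $D_p$ serves $q$ and
$f_q\ge f_p$.

\begin{lemma}
\label{lem:dual}
The numbers $\beta_q$ are non-negative, and
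\[
  \textup{(a)}\quad \rho_p^\alpha\le\sum_{q\text{ pays for }p}\beta_q
  \quad\text{for every request }p,
  \qquad\qquad
  \textup{(b)}\quad \sum_q f_q\beta_q\le\opt .
\]
\end{lemma}

\begin{proof}
No budget ever becomes negative, so $\beta_q\ge0$ for all $q$. At the end of
the iteration for $p$, the budget of $D_p$ is zero. It was spent by requests
that $D_p$ serves and that come no later than $p$, and all of these pay for
$p$. This proves (a).

For (b), take an optimal $\kappa$-cover, discard the disks that contain no
client, and shrink each remaining disk to the farthest client it contains. The
result is a $\kappa$-cover $\mathcal O$ by candidates with distinct centers. For
a request $q=(x,y)$, at least $f_q$ disks of $\mathcal O$ contain $x$ and have
their center outside $N_q$. Such a disk has radius at least $d(x,y)/3$, so it
serves $q$. Since no budget is overspent,
\[
  \sum_q f_q\beta_q\ \le\ \sum_{D\in\mathcal O}\ \sum_{q\text{ served by }D}\beta_q
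  \ \le\ \sum_{D\in\mathcal O}\text{cost}(D)\ \le\ \opt. \qedhere
\]
\end{proof}

\section{Computing a covering}
\label{sec:algo}
The second pass goes through the requests again, now in order of $\rho_p$. We
call $p$ \emph{active} if the test in Line~4 succeeds in the iteration for $p$,
and we say that this iteration \emph{opens} the servers $y$ and $z$, which may
coincide.

\begin{algorithm}[ht]
\caption{$\pc(X,Y,\kappa,\alpha)$}
\begin{algorithmic}[1]
\STATE Run $\td(X,Y,\kappa,\alpha)$ to obtain the disks $D_p=\disk(c_p,\rho_p)$.
\STATE Set $r_v\leftarrow0$ for all $v\in Y$.
\FORALL{requests $p=(x,y)$, in non-increasing order of $\rho_p$}
  \IF{$y$ does not cover $x$, and fewer than $f_p$ servers of $Y\setminus N_p$ cover $x$}
    \STATE Let $U_p\leftarrow\{v\in Y\mid r_v=0\text{ and }d(c_p,v)\le6\rho_p\}$.
    \STATE Let $z$ be a server of $U_p$ farthest from $y$.
    \STATE Set $r_y\leftarrow9\rho_p$ and $r_z\leftarrow9\rho_p$.
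  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

We first check that Line~6 is well defined. When an active request $p=(x,y)$ is
reached, every radius is either $0$ or at least $9\rho_p$, because of the
ordering. Since $r_y<d(x,y)\le3\rho_p$, we must have $r_y=0$ and $\rho_p>0$.
Also $d(c_p,y)\le d(c_p,x)+d(x,y)\le4\rho_p$. Hence $y\in U_p$. It follows too
that Line~7 only changes radii from zero to a positive value. Thus \emph{radii
never decrease, and no server is opened in two different iterations.}

\begin{lemma}
\label{lem:feasible}
$\pc$ computes a $\kappa$-cover.
\end{lemma}

\begin{proof}
Fix a client $x$ and consider the final radii. If all servers cover $x$, we are
done, since $\kappa(x)\le|Y|$. Otherwise let $y$ be a nearest server that does
not cover $x$, and let $p=(x,y)$. By the choice of $y$, all of $N_p$ covers
$x$. The request $p$ is not active, for otherwise $y$ would cover $x$. As $y$
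never covered $x$, the test in Line~4 failed because at least $f_p$ servers
outside $N_p$ covered $x$. So at least $|N_p|+f_p\ge\kappa(x)$ servers cover
$x$.
\end{proof}

\section{Approximation Ratio}
\label{sec:analysis}
Lemma~\ref{lem:dual}(b) allows us to spend each $\beta_q$ up to $f_q$ times.
The next lemma shows that the algorithm needs no more.

\begin{lemma}
\label{lem:count}
Each request $q$ pays for at most $f_q$ active requests.
\end{lemma}

\begin{proof}
Suppose that $q$ pays for $s\ge1$ active requests, and let $p=(x,y)$ be the last
of these in the order of Line~3. Let $p'=(x',y')$ be any of the other $s-1$,
and let $y'$ and $z'$ be the servers opened for it. Note that
$\rho_{p'}\ge\rho_p$.

\begin{claim}
Every server of $U_{p'}$ is within distance $9\rho_{p'}$ of $x$, and
$y\in U_{p'}$.
\end{claim}

\begin{proof}
Both $D_p$ and $D_{p'}$ serve $q$, so both contain the client of $q$. Since
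$D_p$ also contains $x$,
\[
  d(c_{p'},x)\le\rho_{p'}+2\rho_p\le3\rho_{p'} .
\]
This gives the first assertion. Since $d(x,y)\le3\rho_p$, it also gives
$d(c_{p'},y)\le6\rho_{p'}$. Finally, $p$ is active, so $r_y$ is still $0$ when
$p$ is reached, and was therefore $0$ when $p'$ was reached.
\end{proof}

\begin{claim}
At least one of $y'$ and $z'$ lies outside $N_p$.
\end{claim}

\begin{proof}
If both were at distance less than $d(x,y)/3$ from $x$, the triangle inequality
would give
\[
  d(y',z')<\tfrac23\,d(x,y)<d(y',y).
\]
But $y\in U_{p'}$ by Claim~1, and $z'$ is a server of $U_{p'}$ farthest from
$y'$.
\end{proof}

The servers $y'$ and $z'$ belong to $U_{p'}$ and receive radius $9\rho_{p'}$.
By the two claims, the iteration for $p'$ therefore opens a server of
$Y\setminus N_p$ that covers $x$. Different iterations open different servers,
so at least $s-1$ servers of $Y\setminus N_p$ cover $x$ by the time $p$ is
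reached. As $p$ is active and $q$ pays for $p$, we get $s-1<f_p\le f_q$. These
are integers, so $s\le f_q$.
\end{proof}

The main result now follows by summation.

\begin{theorem}
\label{thm:main}
Let $X$ and $Y$ be finite sets in the plane, or in any metric space, let
$\kappa:X\to\{0,1,\dots,|Y|\}$, and let $\alpha\ge1$. Then
$\pc(X,Y,\kappa,\alpha)$ finds, in polynomial time, a $\kappa$-cover of cost at
most
\[
  2\cdot9^\alpha\cdot\opt\ \le\ 4\cdot(27\sqrt2)^\alpha\cdot\opt .
\]
\end{theorem}

\begin{proof}
The output is a $\kappa$-cover by Lemma~\ref{lem:feasible}. Each active request
$p$ opens at most two servers, with radius $9\rho_p$, so the cost is at most
$2\cdot9^\alpha\sum_{p\text{ active}}\rho_p^\alpha$. Applying
Lemma~\ref{lem:dual}(a), Lemma~\ref{lem:count} and Lemma~\ref{lem:dual}(b) in
turn,
\[
  \sum_{p\text{ active}}\rho_p^\alpha
  \ \le\ \sum_{p\text{ active}}\ \sum_{q\text{ pays for }p}\beta_q
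  \ \le\ \sum_q f_q\beta_q\ \le\ \opt .
\]
There are $|X||Y|$ requests and at most as many candidates, so the algorithm
performs $O(|X|^2|Y|^2)$ operations.\footnote{We count arithmetic operations and
comparisons on the distances and their $\alpha$-th powers. For points with
rational coordinates and the bit model, compare Euclidean distances through
their squares, and take the initial budget of a candidate to be a rational
number between its cost and twice its cost. Then Lemma~\ref{lem:dual}(a) is
unchanged and (b) holds with $2\,\opt$. The factor becomes $4\cdot9^\alpha$,
which is still below $4\cdot(27\sqrt2)^\alpha$.}
\end{proof}

\section{Concluding Remarks}
In $\mathbb R^m$, the factor in~\cite{BVX} is $2m\cdot(27\sqrt m)^\alpha$,
whereas the factor in Theorem~\ref{thm:main} does not depend on the dimension.
For general metrics, the theorem improves the factor $2\cdot108^\alpha$
of~\cite{BIV}, and it needs no separate argument for non-uniform coverage.

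The form of the cost function plays only a small part in the proof. If a disk
of radius $r$ costs $g(r)$, where $g$ is non-decreasing, $g(0)=0$ and
$g(9r)\le\lambda g(r)$ for all $r$, the same argument gives the factor
$2\lambda$. For $\kappa\equiv1$ the primal-dual method achieves $3^\alpha$ in
every metric space~\cite{CP,BR}. We do not know whether this can be matched for
general $\kappa$.

\end{document}
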